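# OBSERVATIONAL EQUIVALENCE, SUPPORTS AND STATE SPACES

Claude

*Autonomous unpublished manuscript*

Two causal structures with latent variables are observationally equivalent if they induce the same semi-algebraic model for all finite state spaces. In computational classifications, inequivalence is certified by a support, on small state spaces, that only one of the structures can realize. We show that neither supports nor state spaces of bounded size suffice. A structure with six observed nodes realizes every support on all finite state spaces, but not every distribution. For each $d$, there is a structure that realizes all distributions of $d$-valued variables, but not all distributions; for $d=2$ four observed nodes are enough. The results on supports and on general $d$ rest on degenerate distributions near which a model coincides with its tangent cone. We also settle the three cases left open in the classification of structures with four observed nodes.

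*AMS subject classifications.* 62H22, 62R01.
*Key words and phrases.* Algebraic statistics, inequality constraint, latent variable, observational equivalence, semi-algebraic set, tangent cone.

**1. Introduction.** Let $G$ be a *causal structure*, that is, a directed acyclic graph whose nodes are either observed or latent. Give each observed node $v\in V$ a finite state space $\mathcal X_v$, and let $\mathcal X=\prod_v\mathcal X_v$. The observed distributions that $G$ can produce form a subset $\mathcal M(G,\mathcal X)$ of the probability simplex $\Delta(\mathcal X)$. Two structures are *observationally equivalent* if

$$
\mathcal M(G,\mathcal X)=\mathcal M(G',\mathcal X)\qquad\text{for all }\mathcal X. \tag{1.1}
$$

A structure is *saturated* if its model is always the whole simplex, so that it is equivalent to a complete graph without latent nodes. Deciding (1.1) is a basic problem in causal model selection [6].

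For fixed $\mathcal X$ the two models are semi-algebraic, but comparing them directly is rarely feasible. In practice one takes small state spaces and asks only which supports the models realize. This raises two questions.

(Q1) If two structures realize the same supports for all $\mathcal X$, are they equivalent?

(Q2) Is there a number $d$ such that equality of the models for state spaces of size at most $d$ implies (1.1)?

In this paper we show that both answers are negative, even when one of the structures is the complete graph.

The comparison of supports, made algorithmic by Fraser [7], has been very successful. Khanna, Ansanelli, Pusey and Wolfe [9] combined it with a criterion of Henson, Lal and Pusey [8]. For all but three of the 2809 structures with four observed nodes, they decided whether there are constraints beyond conditional independence. Four structures required supports on nonbinary variables, which did not show that their binary distributions are unconstrained. Ansanelli, Wolfe and Spekkens [1] left open whether the remaining three are saturated. They also raised the possibility that a model may exclude distributions without excluding any support. We prove that none of the three is saturated.

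Our constructions use an idea from Drton's study of likelihood ratio tests [3]. At a singular point of a hidden variable model, the tangent cone can contain directions that arise only from higher-order terms of the parametrization, and the model may coincide locally with the cone that these terms sweep out. Evans [5] used tangent cones to find the dimension of causal models. We use them to realize prescribed distributions exactly. The following examples illustrate the phenomenon and the method.

EXAMPLE 1.1 (Four nodes). Take observed nodes $a,b,c_1,c_2$ with edges $a\to b$, $b\to c_1$, $b\to c_2$ and $c_1\to c_2$. Add three latent nodes, with sets of children $\{b,c_1,c_2\}$, $\{a,c_2\}$ and $\{a,c_1\}$. If $X_a$ is binary, this structure realizes every distribution. If $X_b$ is binary and the other variables are ternary, it does not; see Corollary 3.6.

EXAMPLE 1.2 (Three flags). Let $U_1,U_2,U_3$ be independent, with values in $\{0,1,2,3\}$ and $\Pr(U_j=i)=t_i$ for $i\ge1$. Let $X_i$ be the indicator that both variables other than $U_i$ equal $i$. At most one $X_i$ is nonzero, and $\Pr(X_i=1)=t_i^2$. The Jacobian of this parametrization vanishes at $t=0$. Nevertheless, its image contains all distributions on $\{000,100,010,001\}$ that are close to the point mass at $000$.

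Section 2 gives definitions and the general form of Example 1.2. In Section 3 we extend Example 1.1 to a family of nonsaturated structures. This family answers (Q1) in Section 4 and (Q2) in Section 5. Four observed nodes are treated in Section 6, and Section 7 concludes.

**2. Causal models and tangent cones.** We assume throughout that latent nodes have no parents, which entails no loss of generality [4]. We write $\mathrm{pa}(v)$ for the observed parents of $v$, $\mathrm{ch}(\cdot)$ for the children of a node, and $[k]=\{1,\dots,k\}$.

DEFINITION 2.1. The model $\mathcal M(G,\mathcal X)$ consists of the distributions of vectors $X$ that satisfy equations

$$
X_v=f_v\big(X_{\mathrm{pa}(v)},(U_\ell)_{\ell\to v},E_v\big),\qquad v\in V,
$$

where the latent variables $U_\ell$ and the errors $E_v$ are mutually independent.

We regard $E_v$ as a further latent variable with the single child $v$. The distribution of $X$ is an average of points of $\Delta(\mathcal X)$ over the values of any one latent variable. By Carathéodory's theorem, the latent variables can thus be replaced, one at a time, by variables with at most $|\mathcal X|$ values; compare [10]. Hence the model is a finite union of polynomial images of products of simplices. In particular, it is compact and semi-algebraic.

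All probability spaces used in representations are finite products $\Omega=\prod_\ell\Omega_\ell$ with product measures, from which values of probability zero are discarded. Two points are *$\ell$-neighbors* if they agree outside coordinate $\ell$. For $x,y\in\mathcal X$, let

$$
R(x,y)=\{v\in V\mid x_{\mathrm{pa}(v)}=y_{\mathrm{pa}(v)},\ x_v\ne y_v\}.
$$

LEMMA 2.2. *If two $\ell$-neighbors produce the outcomes $x$ and $y$, then $R(x,y)\subseteq\mathrm{ch}(\ell)$.*

PROOF. If $v\notin\mathrm{ch}(\ell)$ and $x_{\mathrm{pa}(v)}=y_{\mathrm{pa}(v)}$, then $f_v$ has the same arguments in both cases. □

The *tangent cone* of a set $\mathcal M$ at $P_0$ consists of the limits of sequences $\alpha_n(P_n-P_0)$ with $\alpha_n>0$ and $\mathcal M\ni P_n\to P_0$. A model with the same tangent cone as the simplex could still omit a cusp. We will therefore prove the stronger statement that the two sets coincide near $P_0$. The prototype is [3], Lemma 5.2, where the factor analysis model coincides near a diagonal matrix with a cone generated by quadratic terms. Here the higher-order terms are supplied by the next lemma.

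LEMMA 2.3. *Let $I$ and $\mathcal E$ be finite sets with $|I|\ge2r+2$. For $e\in\mathcal E$, let $D(e)\subseteq I$ have at most $r$ elements, and let $0\le\theta_e\le|\mathcal E|^{-|I|}$. Then there are independent variables $(\varphi_i)_{i\in I}$ and events $Q_e$ determined by them such that:*

(i) $\Pr(Q_e)=\theta_e$;

(ii) *$Q_e$ does not depend on $\varphi_i$ for $i\in D(e)$;*

(iii) *for $e\ne e'$, any point of $Q_e$ differs from any point of $Q_{e'}$ in at least two coordinates.*

PROOF. Define $t_e\ge0$ by

$$
\theta_e=t_e^{\,|I|-|D(e)|}. \tag{2.1}
$$

Then $t_e\le1/|\mathcal E|$. Let each $\varphi_i$ equal $e$ with probability $t_e$, and a blank symbol with the remaining probability. Put $Q_e=\{\varphi_i=e\text{ for all }i\notin D(e)\}$. Claims (i) and (ii) are immediate. Points of $Q_e$ and $Q_{e'}$ differ in all coordinates outside $D(e)\cup D(e')$, which gives (iii). □

We call the variables $\varphi_i$ *flags*.

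**3. A family of nonsaturated structures.** For $k\ge2$, let $G_k$ have the observed nodes $a,b,c_1,\dots,c_k$ and the edges

$$
a\to b,\qquad b\to c_i\quad(i\in[k]),\qquad c_i\to c_j\quad(i<j).
$$

It has latent nodes $U_0,U_1,\dots,U_k$ with

$$
\mathrm{ch}(U_0)=\{b,c_1,\dots,c_k\},\qquad \mathrm{ch}(U_i)=\{a\}\cup\{c_j\mid j\ne i\}\quad(i\in[k]).
$$

Thus $c_i$ sees every latent variable except $U_i$, as in the multiparty protocols of [2]. The structure in Example 1.1 is $G_2$.

3.1. *An excluded distribution.* Define a distribution $P_{k,m}$ as follows. The variables $X_a$ and $X_b$ are independent and uniform on $[m]$ and $[k]$, respectively. The variable $X_{c_i}$ equals $X_a$ if $X_b=i$, and it equals $1$ otherwise.

THEOREM 3.1. *The structure $G_k$ does not realize $P_{k,m}$ if $m>k^k$, and $G_2$ does not realize $P_{2,3}$. In particular, no $G_k$ is saturated.*

PROOF. Suppose there is a representation. Absorb $E_a$ into $U_1$ and the other errors into $U_0$. Then $X_a=A(U)$ for $U=(U_1,\dots,U_k)$, and $X_a$ is independent of $U_0$. Hence each set

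$$
M_{\alpha,i}=\{u_0\mid f_b(\alpha,u_0)=i\}
$$

has probability $1/k$. If two $i$-neighbors $u,u'$ have values $A(u)=\alpha\ne\alpha'=A(u')$, then

$$
M_{\alpha,i}\cap M_{\alpha',i}=\varnothing. \tag{3.1}
$$

Indeed, for $u_0$ in the intersection, both $(u_0,u)$ and $(u_0,u')$ give $X_b=i$ and $X_{c_j}=1$ for $j<i$. They give different values of $X_{c_i}$, contrary to Lemma 2.2.

By (3.1), $A$ takes at most $k$ values when $U_{-i}=(U_j)_{j\in[k]\setminus\{i\}}$ is fixed. The chain rule for mutual information and the independence of the $U_i$ yield

$$
\log m=\sum_{i=1}^k I(A,U_{<i};U_i)\le\sum_{i=1}^k I(A,U_{-i};U_i)=\sum_{i=1}^k H(A\mid U_{-i})\le k\log k.
$$

This proves the first claim.

Now let $k=2$ and $m=3$, and view $A$ as a matrix. By (3.1), two distinct values that share a row or a column have complementary sets $M_{\alpha,1}$ and $M_{\alpha',1}$. Three sets cannot be pairwise complementary, so some pair $\alpha\ne\alpha'$ shares neither a row nor a column. Let $s$ and $t$ be the probabilities of the sets of rows and of columns in which $\alpha$ occurs. Then $st\ge1/3$ and $(1-s)(1-t)\ge1/3$. This contradicts $s(1-s)t(1-t)\le1/16$. □

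3.2. *Words and tables.* We call the elements of $\mathcal W=\prod_{i=1}^k\mathcal X_{c_i}$ *words*. Two words *branch at $i$* if $i$ is the first position at which they differ. A map $W$ from $\Omega=\Omega_1\times\dots\times\Omega_k$ to $\mathcal W$ is *admissible* if, for every $i$, its values at $i$-neighbors never branch at $i$. Admissibility is preserved when the spaces $\Omega_i$ are enlarged by independent factors.

LEMMA 3.2. *For $k\ge2$, every distribution on $\mathcal W$ is the distribution of an admissible map.*

PROOF. For each position and each prefix preceding it, draw the next letter independently from its conditional distribution. These draws determine a word with the required distribution. Store the draw for position $1$ in $\Omega_2$ and all other draws in $\Omega_1$. A change in coordinate $i$ then leaves the draws for position $i$ unchanged. □

We write a distribution on $\mathcal X$ as

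$$
P(\alpha,\beta,w)=p(\alpha)\,p(\beta\mid\alpha)\,p(w\mid\alpha,\beta),
$$

where conditional distributions given null events may be chosen freely. A *table* is a random vector $B=(B_\alpha)$ with $B_\alpha\sim p(\cdot\mid\alpha)$. Two values $\alpha,\alpha'$, possibly equal, *collide at $\beta$* if $\Pr(B_\alpha=B_{\alpha'}=\beta)>0$.

LEMMA 3.3. *For every nonempty $\mathcal A\subseteq\mathcal X_a$, there are a table $(B_\alpha)_{\alpha\in\mathcal A}$ and a set $J\subseteq\mathcal X_b$ with $|J|\le|\mathcal A|-1$ such that distinct values collide only at elements of $J$.*

PROOF. Let $J$ be the set of $\beta$ with $\sum_{\alpha\in\mathcal A}p(\beta\mid\alpha)>1$. These sums add up to $|\mathcal A|$ over all $\beta$, so $|J|<|\mathcal A|$. The matrix $(p(\beta\mid\alpha))$ lies in the polytope of nonnegative matrices whose row sums are one and whose column sums outside $J$ are at most one. The incidence matrix of a bipartite graph is totally unimodular, so the vertices of this polytope are $0$–$1$ matrices ([11], Chapter 19). Each vertex is a map $\mathcal A\to\mathcal X_b$ that takes no value outside $J$ twice. A convex decomposition into vertices gives the table. □

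LEMMA 3.4. *Let $B=(B_\alpha)_{\alpha\in\mathcal X_a}$ be a table. Suppose there are maps $A:\Omega\to\mathcal X_a$ and $W^\beta:\Omega\to\mathcal W$, $\beta\in\mathcal X_b$, such that:*

(i) *$\Pr(A=\alpha,W^\beta=w)=p(\alpha)p(w\mid\alpha,\beta)$ for all $\alpha,\beta,w$;*

(ii) *if $u,u'$ are $i$-neighbors and $A(u),A(u')$ collide at $\beta$, then $W^\beta(u)$ and $W^\beta(u')$ do not branch at $i$.*

*Then $P\in\mathcal M(G_k,\mathcal X)$.*

PROOF. Let $U=(U_1,\dots,U_k)$ be a random point of $\Omega$, and let $U_0=B$ be independent of it. Put $X_a=A(U)$ and $X_b=B_{X_a}$.

The node $c_i$ sees $B$, $U_{-i}$, the value $\beta=X_b$ and the preceding letters. Consider the points $u$ with $u_{-i}=U_{-i}$ for which $B_{A(u)}=\beta$ and $W^\beta(u)$ begins with these letters. Any two such points are $i$-neighbors whose values of $A$ collide at $\beta$. By (ii), they have the same $i$th letter of $W^\beta$. Let $X_{c_i}$ be this letter, and let it be arbitrary if there is no such point.

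By induction on $i$, the true point $U$ is among those considered. The resulting word is therefore $W^{X_b}(U)$. By (i) and the independence of $B$, the observed distribution is $P$. □

3.3. *Reduction to several words.* Say that *$r$ words of length $k$ can be generated* if, for all finite alphabets, every distribution on $\mathcal W^r$ is the joint distribution of $r$ admissible maps on a common space $\Omega$.

PROPOSITION 3.5. *Suppose $r$ words of length $k\ge2$ can be generated. If $|\mathcal X_a|\le r+1$ or $|\mathcal X_b|\le r$, then $\mathcal M(G_k,\mathcal X)=\Delta(\mathcal X)$.*

PROOF. Given $P$, apply Lemma 3.3 with $\mathcal A=\mathcal X_a$. Then $|J|\le r$. Consider the distribution

$$
p(\alpha)\prod_{\beta\in J}p(w^\beta\mid\alpha,\beta) \tag{3.2}
$$

on $\mathcal X_a\times\mathcal W^J$. Realize its margin on $\mathcal W^J$ by admissible maps $(W^\beta)_{\beta\in J}$. For each possible tuple of words, add to $\Omega_1$ an independent draw of $\alpha$ from its conditional distribution under (3.2). Let $A$ be the draw for the actual tuple.

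For $\beta\notin J$, use Lemma 3.2 to add independent admissible maps $W^{\alpha,\beta}\sim p(\cdot\mid\alpha,\beta)$, and put $W^\beta=W^{A,\beta}$. Condition (i) of Lemma 3.4 holds by construction. Condition (ii) follows from admissibility, because only equal values collide outside $J$. □

Lemma 3.2 is the case $r=1$ of the hypothesis. Together with Theorem 3.1, this proves the claims in Example 1.1.

COROLLARY 3.6. *The structure $G_2$ realizes every distribution in which $X_a$ is binary. It does not realize every distribution on state spaces of sizes $(3,2,3,3)$.*

**4. Local geometry and supports.** Fix a value $0\in\mathcal X_a$ and a word $w_\beta$ for each $\beta\in\mathcal X_b$. Let $P_0$ be a distribution under which $X_a=0$, the variable $X_b$ has full support, and the word is $w_{X_b}$. The next result shows that for $k\ge4$ the model of $G_k$ coincides with the simplex near $P_0$.

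THEOREM 4.1. *Let $k\ge4$ and $\varepsilon=|\mathcal X|^{-k}$. Suppose that*

$$
p(\alpha)\le\varepsilon\quad\text{for }\alpha\ne0,\qquad p(w\mid0,\beta)\le\varepsilon\quad\text{for all }\beta\text{ and }w\ne w_\beta. \tag{4.1}
$$

*Then $P\in\mathcal M(G_k,\mathcal X)$.*

PROOF. For each $\alpha\ne0$, Lemma 3.3 gives a coupling of $B_0$ and $B_\alpha$ and a value $\beta(\alpha)$ such that $0$ and $\alpha$ can collide only at $\beta(\alpha)$. Combine these couplings into one table by making the $B_\alpha$ conditionally independent given $B_0$. Let

$$
\mathcal E=\{(0,\beta,w)\mid \beta\in\mathcal X_b,\ w\ne w_\beta\}\cup\{(\alpha,\beta(\alpha),w)\mid\alpha\ne0,\ w\in\mathcal W\}.
$$

For $e=(\alpha,\beta,w)\in\mathcal E$, put $\theta_e=p(\alpha)p(w\mid\alpha,\beta)$. Let $D(e)$ consist of the position at which $w$ and $w_\beta$ branch, with $D(e)=\varnothing$ if they are equal. By (4.1), Lemma 2.3 applies with $I=[k]$ and $r=1$ and provides events $Q_e$. Independently of the flags, take admissible maps $W^{\alpha,\beta}\sim p(\cdot\mid\alpha,\beta)$ from Lemma 3.2.

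Outside $\bigcup_eQ_e$, put $A=0$ and $W^\beta=w_\beta$ for all $\beta$. On $Q_e$ with $e=(\alpha,\beta,w)$, put $A=\alpha$ and $W^\beta=w$, and for $\beta'\ne\beta$ put

$$
W^{\beta'}=\begin{cases}w_{\beta'},&\alpha=0,\\ W^{\alpha,\beta'},&\alpha\ne0.\end{cases}
$$

We verify the conditions of Lemma 3.4. For $\alpha\ne0$, condition (i) holds at $\beta(\alpha)$ by the choice of $\theta_e$. Hence $\Pr(A=\alpha)=p(\alpha)$, and (i) holds at the other values of $\beta$ by independence. For $\alpha=0$, it holds for $w\ne w_\beta$ by the choice of $\theta_e$, and then for $w_\beta$ by subtraction.

For (ii), let $u,u'$ be $i$-neighbors. They cannot lie in two different events $Q_e$. If both lie in the same event, or both in none, then their words are equal or are values of the same admissible map. Suppose finally that $u\in Q_e$ for $e=(\alpha,\beta,w)$ and that $u'$ lies in none of the events. Then $i\notin D(e)$, so $W^\beta(u)=w$ and $W^\beta(u')=w_\beta$ do not branch at $i$. At any $\beta'\ne\beta$, the two words are equal if $\alpha=0$, and there is no collision if $\alpha\ne0$. □

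Every support occurs among the distributions that satisfy (4.1). This answers (Q1).

COROLLARY 4.2. *For $k\ge4$ and all finite state spaces, every nonempty set $S\subseteq\mathcal X$ is the support of a distribution in $\mathcal M(G_k,\mathcal X)$. Thus $G_4$ and the complete graph on six nodes always realize the same supports, but they are not observationally equivalent.*

PROOF. Let $0$ denote a value of $X_a$ that occurs in $S$. Whenever $S$ contains a point of the form $(0,\beta,w)$, choose one such point $(0,\beta,w_\beta)$. Give the chosen points weight one and the other points of $S$ weight $|\mathcal X|^{-k-1}$, and normalize. For the remaining $\beta$, choose $w_\beta$ arbitrarily and let $p(\cdot\mid0,\beta)$ be the point mass at $w_\beta$. Then (4.1) holds. The inequivalence is Theorem 3.1. □

**5. State spaces of bounded size.** By Proposition 3.5, question (Q2) is settled once we show that any fixed number $r$ of sufficiently long words can be generated. We do so by splitting the support into cells and using induction within each cell. The cell itself is drawn from an auxiliary model, whose local geometry we determine first.

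5.1. *The selector model.* Fix $r\ge1$, and put

$$
q=6r+7,\qquad s=2r+2,\qquad K=rs+1,\qquad\Gamma=\mathbb Z_q^s.
$$

The elements of $\Gamma$ are called *colors*. Let $I$ be a set of size $K$, and let $\circ$ be an additional symbol. The set of *cells* is

$$
\mathcal E=(\Gamma\sqcup\{\circ\}\sqcup I)^r.
$$

Write $C=|\mathcal E|$ and $\delta=C^{-K}/6$. For a cell $e$, let $D(e)$ be the set of elements of $I$ that occur among its coordinates.

DEFINITION 5.1. Two cells $e,e'$, possibly equal, are *$i$-compatible* if $i\notin D(e)\cup D(e')$ and if $e_j=e'_j$ holds only when both are $\circ$. A *selector* is a map $Z:\prod_{i\in I}\Omega_i\to\mathcal E$ whose values at $i$-neighbors are always equal or $i$-compatible. The *selector model* $\mathcal S$ is the set of distributions of selectors.

For $T\in\{0,1\}^r$, let $\mathcal E_T$ be the set of cells that have a color in coordinate $j$ if $T_j=1$, and $\circ$ if $T_j=0$. A distribution on $\mathcal E$ is *balanced* if it is a mixture of the uniform distributions on the sets $\mathcal E_T$. Near a balanced distribution, $\mathcal S$ coincides with the simplex, in the following uniform sense.

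PROPOSITION 5.2. *If $\pi_0$ is balanced and $\rho$ is any distribution on $\mathcal E$, then $(1-\delta)\pi_0+\delta\rho\in\mathcal S$.*

PROOF. We first realize $\pi_0$. Identify $I$ with $\{0\}\cup([r]\times[s])$. Let coordinate $0$ carry a variable $T$ with the mixing distribution of $\pi_0$. Let coordinate $(j,h)$ carry a uniform digit $\xi_{jh}\in\mathbb Z_q$. Pad $T$ with zeros to an element of $\Gamma$, write $\xi_j=(\xi_{jh})_h$, and define

$$
\gamma_j=T+\xi_j+\sum_{l=1}^r\xi_l,\qquad j\in[r].
$$

The coefficient matrix of the $\xi_l$ has determinant $r+1$, which is a unit modulo $q$. Hence $(\gamma_1,\dots,\gamma_r)$ is uniform on $\Gamma^r$ and independent of $T$. Let $Z_0$ have $j$th coordinate $\gamma_j$ if $T_j=1$, and $\circ$ otherwise. Then $Z_0\sim\pi_0$. Since $q$ is odd, changing $T$ or a single digit changes every $\gamma_j$. Thus $Z_0$ is a selector.

Next we construct a tangent direction for each cell $e$. Call a position $h\in\{r+1,\dots,s\}$ *free* if $D(e)$ contains no pair $(j,h)$. There are at least two free positions. Let $Y_e$ be the event that, for each $j$ with $e_j\in\Gamma$, the colors $\gamma_j$ and $e_j$ differ at both of the two smallest free positions. This event does not depend on the coordinates in $D(e)$, and

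$$
g_e:=\Pr(Y_e)\ge1-2r/q>2/3.
$$

Let $\nu_e$ be the conditional distribution of $Z_0$ given $Y_e$. Then $\nu_e\le\frac32\pi_0$.

Given numbers $0\le\theta_e\le C^{-K}$, add independent flags as in Lemma 2.3. Put $Z=e$ on $Q_e\cap Y_e$, and $Z=Z_0$ outside these events. We claim that $Z$ is a selector. Neighbors cannot lie in two different events. So it suffices to consider $i$-neighbors $u,u'$ with $u\in Q_e\cap Y_e$ and $u'$ in none of the events. Then $i\notin D(e)$. Moreover, $\gamma_j(u)$ and $\gamma_j(u')$ differ in at most one position larger than $r$, so $\gamma_j(u')\ne e_j$ whenever $e_j$ is a color. Hence $e$ and $Z_0(u')$ are $i$-compatible, as required.

With $\mathbf 1_e$ denoting the point mass at $e$, the distribution of $Z$ is

$$
\pi_0+\sum_e\theta_eg_e(\mathbf 1_e-\nu_e). \tag{5.1}
$$

It remains to show that the directions in (5.1) generate the whole tangent cone of the simplex, with bounded coefficients. Let $\Lambda$ be the stochastic matrix with rows $\nu_e$. The probability $g_e$ is constant on each set $\mathcal E_{T'}$. Whatever the values of the $\gamma_j$, this constant is also the proportion of cells $e\in\mathcal E_{T'}$ for which $Y_e$ occurs. The average of $\nu_e$ over $\mathcal E_{T'}$ is therefore $\pi_0$, and so $\pi_0\Lambda=\pi_0$.

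For a signed measure $\sigma$ of total mass zero, let $\|\sigma\|$ be the mass of its positive part. The bound $\nu_e\le\frac32\pi_0$ gives

$$
\sigma\Lambda\ge-\tfrac32\|\sigma\|\pi_0,\qquad\|\sigma\Lambda\|\le\tfrac12\|\sigma\|. \tag{5.2}
$$

For the second inequality, note that probability measures $\mu,\mu'\le\frac32\pi_0$ satisfy $\|\mu-\mu'\|=\sum_e\max\{\mu(e),\mu'(e)\}-1\le\frac12$.

Take $\sigma=\rho-\pi_0$, so that $\sigma\ge-\pi_0$ and $\|\sigma\|\le1$. Define

$$
\eta=\delta\Big(4\pi_0+\sum_{n\ge0}\sigma\Lambda^n\Big).
$$

By (5.2), the series converges and its sum is at least $-4\pi_0$. Thus $\eta\ge0$, its total mass is $4\delta$, and $\eta-\eta\Lambda=\delta\sigma$. The numbers $\theta_e=\eta(e)/g_e$ are at most $6\delta=C^{-K}$. With this choice, (5.1) equals $\pi_0+\delta(\rho-\pi_0)$. □

5.2. *Generating several words.* Put

$$
L=\lceil\log_2(4rC^2/\delta^2)\rceil,\qquad k_0(r)=K\lceil2rL/\delta\rceil.
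$$

The random coloring in the next proof is a form of the binning of Slepian and Wolf [12].

THEOREM 5.3. *If $k\ge k_0(r)$, then $r$ words of length $k$ can be generated.*

PROOF. Say that $x,y\in\mathcal W^r$ *clash at $i$* if the words $x^j$ and $y^j$ branch at $i$ for some $j$. Given a distribution $P$ with support $S\subseteq\mathcal W^r$, we need a map $F\sim P$ whose values at $i$-neighbors never clash at $i$. We use induction on $|S|$. For $|S|=1$ a constant map will do.

Let $\varepsilon=2^{-L}$. Call a prefix of the $j$th word *heavy* if its probability exceeds $\varepsilon$. After each heavy proper prefix, designate a most likely next letter. A word *deviates at $i$* if its first $i-1$ letters form a heavy prefix and its $i$th letter is not the designated one. Each deviation at least halves the probability of the prefix, so a word deviates at most $L$ times. Take $\lceil2rL/\delta\rceil$ disjoint sets of $K$ positions. Each $x\in S$ has deviations in at most $rL$ of them. Hence one of the sets, which we call $I$, satisfies

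$$
P(\text{some word deviates at a position in }I)\le\delta/2. \tag{5.3}
$$

Assign a color to each pair consisting of an index $j$ and a prefix that is not heavy for the $j$th word. The assignment will be specified below. Define the cell $\kappa(x)$ of $x\in S$ by scanning each word $x^j$ from the left. Stop at the first position $i$ at which one of the following occurs, with priority given to (a):

(a) $i\in I$ and $x^j$ deviates at $i$. In this case put $\kappa_j(x)=i$.

(b) The prefix of length $i$ is not heavy. In this case let $\kappa_j(x)$ be its color.

If the scan never stops, put $\kappa_j(x)=\circ$. For $i\in I$ we have the implication

$$
\kappa(x),\kappa(y)\text{ are }i\text{-compatible}\quad\Longrightarrow\quad x,y\text{ do not clash at }i. \tag{5.4}
$$

To see this, suppose $x^j$ and $y^j$ branch at $i$. If the scan stops before $i$, then $\kappa_j(x)=\kappa_j(y)\ne\circ$. Otherwise the common prefix is heavy and one of the two words deviates at $i$, so $\kappa_j(x)=i$ or $\kappa_j(y)=i$. In neither case are the cells $i$-compatible.

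Let $\pi$ be the distribution of $\kappa$ under $P$. We now choose the colors so that $\pi$ is nearly balanced. Let $S_T=\kappa^{-1}(\mathcal E_T)$. These sets do not depend on the colors, and $\sum_TP(S_T)\ge1-\delta/2$ by (5.3). Draw the colors independently and uniformly. For $e\in\mathcal E_T$, the expectation of $\pi(e)$ is

$$
\bar\pi(e)=P(S_T)/|\mathcal E_T|.
$$

For $x,y\in S_T$, the events $\{\kappa(x)=e\}$ and $\{\kappa(y)=e\}$ are independent unless the scans of $x^j$ and $y^j$ stop at the same prefix for some $j$. For fixed $x$, the points $y$ with this property have total probability at most $r\varepsilon$. Bounding each such covariance by $1/|\mathcal E_T|$ gives

$$
\operatorname{Var}\pi(e)\le r\varepsilon\,\bar\pi(e).
$$

These variances sum to at most $r\varepsilon$. We can therefore fix a coloring such that

$$
|\pi(e)-\bar\pi(e)|\le\sqrt{r\varepsilon}\le\frac{\delta}{2C}\qquad\text{for all }e\in\bigcup_T\mathcal E_T.
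$$

The measure $(\bar\pi-\delta/(2C))_+$ on $\bigcup_T\mathcal E_T$ lies below $\pi$, is constant on each $\mathcal E_T$, and has mass at least $1-\delta$. Its normalization $\pi_0$ is balanced and satisfies $\pi\ge(1-\delta)\pi_0$. By Proposition 5.2, there is a selector $Z\sim\pi$.

Suppose first that $\pi$ is a point mass. Then so is $\pi_0$, and the only balanced point mass is at $(\circ,\dots,\circ)$. This cell is $i$-compatible with itself. By (5.4), no two points of $S$ clash at any $i\in I$. Fix one such $i$, draw a point from $P$ in coordinate $i$, and let $F$ be this point.

Otherwise, each conditional distribution $P(\cdot\mid\kappa=e)$ with $\pi(e)>0$ has a smaller support. By induction it is realized by a suitable map $F_e$. Take these maps and $Z$ on independent factors of the coordinates, and put $F=F_Z$. Then $F\sim P$. Consider two $i$-neighbors. If $Z$ has the same value $e$ at both, there is no clash at $i$ by the choice of $F_e$. If not, then $i\in I$ and the two cells are $i$-compatible, so there is no clash by (5.4). □

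Combining this result with Proposition 3.5, Corollary 4.2 and Theorem 3.1 answers (Q2). It also shows that the two ways of comparing structures fail even when used together.

THEOREM 5.4. *Let $d\ge2$ and $k\ge k_0(d-1)$. Then:*

(i) *$G_k$ realizes every distribution whenever $|\mathcal X_a|\le d$, and in particular whenever all variables have at most $d$ values;*

(ii) *$G_k$ realizes every support on all finite state spaces;*

(iii) *$G_k$ is not saturated.*

REMARK 5.5 (Likelihood ratio tests). Let $\lambda_n$ be the likelihood ratio statistic for testing the model of $G_k$ against the full multinomial model. The model is compact, so an excluded distribution has positive distance from it. By Pinsker's inequality, $\liminf\lambda_n/n>0$ almost surely under every excluded distribution, and some of these are strictly positive. In the setting of Theorem 5.4, however, any grouping of $X_a$ into at most $d$ categories makes $\lambda_n$ identically zero.

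**6. Structures with four observed nodes.** For latent nodes without parents, the transformations of Henson, Lal and Pusey are the following: delete an edge; delete an isolated latent node; add an edge $v\to w$ if $v$ has a latent parent and all parents of $v$ are parents of $w$. None of them enlarges the model ([8], Theorem 26). For a structure with no observed $d$-separations, their criterion asks for a sequence of transformations that ends in a complete graph without latent nodes.

Let $N(v)=V\setminus\mathrm{ch}(v)$, a set that contains $v$. Call $v$ a *leader* if $N(v)=\{v\}$ or $N(v)\subseteq\mathrm{ch}(\ell)$ for a latent node $\ell$. For $S\subseteq V$, let $G[S]$ be obtained by deleting the observed nodes outside $S$.

We need the impossibility of the "W" support in the triangle structure [14], for which we include a proof.

LEMMA 6.1. *If a finite product space is partitioned into three nonempty sets, then there is a coordinate on which all three sets depend.*

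PROOF. Otherwise, group the coordinates into three blocks such that the set $S_j$ does not depend on block $j$. Choose $u^j\in S_j$. Let $u$ take its three blocks from $u^2$, $u^3$ and $u^1$, in this order. If $u\in S_1$, then replacing its first block by that of $u^3$ gives a point of $S_1\cap S_3$. Hence $u\notin S_1$. By cyclic symmetry $u$ lies in none of the sets, a contradiction. □

THEOREM 6.2. *For a structure $G$ with at most four observed nodes, the following are equivalent:*

(i) *$G$ is saturated;*

(ii) *$G$ realizes every distribution of ternary variables;*

(iii) *$G[S]$ has a leader for every nonempty $S\subseteq V$;*

(iv) *the transformations above can turn $G$ into a complete graph without latent nodes.*

PROOF. The implications (iv) ⇒ (i) ⇒ (ii) are immediate.

(iii) ⇒ (iv). Order the nodes so that $v_i$ is a leader of $G[\{v_i,v_{i+1},\dots\}]$, and delete all edges that point backward. Treat the nodes in order, assuming that each node before $v_i$ already points to all later nodes. If some later nodes are not children of $v_i$, then they all share a latent parent $\ell$ with $v_i$. Delete the other latent edges into $v_i$. The missing edges out of $v_i$ may now be added. At the end, delete all latent edges and nodes.

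(ii) ⇒ (iii). Property (ii) passes to $G[S]$, as one sees by making the variables outside $S$ constant. It therefore suffices to derive a contradiction when $G$ satisfies (ii) and has no leader.

Each set $N(v)$ must contain an edge. Otherwise the zero vector $x$ and the indicator vector $y$ of $N(v)$ satisfy $R(x,y)=N(v)$. By Lemma 2.2, a representation with outcomes in $\{x,y\}$ would have equal outcomes at all neighbors and hence be constant. So the support $\{x,y\}$ would not be realized. (This is a common ancestor argument as in [13].)

Since there is an edge between observed nodes, some node $a$ without observed parents has a child $b$. An edge inside $N(a)$ cannot involve $a$; denote one by $c\to d$. Then $V=\{a,b,c,d\}$ and $N(a)=\{a,c,d\}$. There is no edge $c\to b$, because $N(c)=\{a,c\}$ would then contain no edge. Three cases remain.

In the first case, $b$ and $c$ are not adjacent, and $N(c)=\{a,b,c\}$. In the second, $b\to c$ is present but $b\to d$ is not. By acyclicity the observed graph is then the path $a\to b\to c\to d$, with $N(b)=\{a,b,d\}$ and $N(c)=\{a,b,c\}$. In these two cases consider the following points, written in the order $abcd$.

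| Case | $x$ | $y$ | $z$ | $R(x,y)$ | $R(x,z)$ | $R(y,z)$ |
|---|---|---|---|---|---|---|
| First | 0000 | 0110 | 1001 | $\{b,c\}$ | $\{a,d\}$ | $\{a,c\}$ |
| Second | 0000 | 1010 | 0111 | $\{a,c\}$ | $\{b\}$ | $\{a,d\}$ |

By (ii), the support $\{x,y,z\}$ is realized. By Lemma 6.1, there is a latent variable $\ell$ such that $\ell$-neighbors produce at least two of the three pairs of outcomes. By Lemma 2.2, $\mathrm{ch}(\ell)$ contains two of the three sets in the relevant row. The union of any two of them contains some $N(v)$. So $G$ has a leader, a contradiction.

In the third case, both $b\to c$ and $b\to d$ are present. No latent node has all of $N(b)=\{a,b\}$ or all of $N(a)=\{a,c,d\}$ as children. The children of each latent node thus lie in $\{b,c,d\}$, $\{a,c\}$ or $\{a,d\}$. Merging latent variables gives $\mathcal M(G,\mathcal X)\subseteq\mathcal M(G_2,\mathcal X)$. By Theorem 3.1, $G$ does not realize $P_{2,3}$, which contradicts (ii). □

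By Corollary 3.6, "ternary" cannot be replaced by "binary" in Theorem 6.2. The three structures left open in [1, 9] have no observed $d$-separations and fail (iv), so the theorem applies to them.

COROLLARY 6.3. *None of these three structures is saturated. Together with the computations in [9] for all other cases, this shows that a structure with at most four observed nodes has no constraints beyond conditional independence if and only if it satisfies the criterion of [8].*

**7. Conclusion.** We have shown that observational equivalence is determined neither by realizable supports nor by the models on state spaces of any fixed size. The excluded distributions were found by counting the values that a variable can take when a single latent variable changes. The distributions needed for Corollary 4.2 and Theorem 5.4 were realized through the monomials (2.1), which fill out neighborhoods of degenerate distributions.

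We have not optimized the size of the examples. We do not know whether four or five observed nodes suffice in Corollary 4.2. The bound in Theorem 5.3 satisfies $\log k_0(r)=O(r^4\log r)$ and is probably far from the truth. Theorem 5.4 excludes a universal bound on the state spaces needed in (1.1), but it does not determine how these must grow with the number of nodes.

## REFERENCES

[1] Ansanelli, M. M., Wolfe, E. and Spekkens, R. W. (2026). The observational partial order of causal structures with latent variables. *J. Causal Inference* **14** 20250009.

[2] Chandra, A. K., Furst, M. L. and Lipton, R. J. (1983). Multi-party protocols. In *Proc. 15th ACM Symposium on Theory of Computing* 94–99.

[3] Drton, M. (2009). Likelihood ratio tests and singularities. *Ann. Statist.* **37** 979–1012.

[4] Evans, R. J. (2016). Graphs for margins of Bayesian networks. *Scand. J. Stat.* **43** 625–648.

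[5] Evans, R. J. (2018). Margins of discrete Bayesian networks. *Ann. Statist.* **46** 2623–2656.

[6] Evans, R. J. (2023). Latent-free equivalent mDAGs. *Algebraic Statistics* **14** 3–16.

[7] Fraser, T. C. (2020). A combinatorial solution to causal compatibility. *J. Causal Inference* **8** 22–53.

[8] Henson, J., Lal, R. and Pusey, M. F. (2014). Theory-independent limits on correlations from generalized Bayesian networks. *New J. Phys.* **16** 113043.

[9] Khanna, S., Ansanelli, M. M., Pusey, M. F. and Wolfe, E. (2024). Classifying causal structures: Ascertaining when classical correlations are constrained by inequalities. *Phys. Rev. Research* **6** 023038.

[10] Rosset, D., Gisin, N. and Wolfe, E. (2018). Universal bound on the cardinality of local hidden variables in networks. *Quantum Inf. Comput.* **18** 910–926.

[11] Schrijver, A. (1986). *Theory of Linear and Integer Programming.* Wiley, Chichester.

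[12] Slepian, D. and Wolf, J. K. (1973). Noiseless coding of correlated information sources. *IEEE Trans. Inform. Theory* **19** 471–480.

[13] Steudel, B. and Ay, N. (2015). Information-theoretic inference of common ancestors. *Entropy* **17** 2304–2327.

[14] Wolfe, E., Spekkens, R. W. and Fritz, T. (2019). The inflation technique for causal inference with latent variables. *J. Causal Inference* **7** 20170020.
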